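# Smooth Certificates Are Complete for Stochastic Hybrid Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyapunov's method for continuous-time stochastic systems asks for a smooth function on which the generator is negative. The method is sound by Itô's formula. Whether such a function must exist has been open for systems with degenerate noise, non-unique solutions, or a mixture of diffusion and jumps. We prove that it must. Our model combines drift, diffusion, Lévy jumps, state constraints and demonic nondeterminism. We show that almost-sure reachability of an open set, global asymptotic stability in probability, and non-explosion are each equivalent to the existence of a $C^\infty$ certificate. For stability, the certificate is smooth away from the attractor, which is the best possible. No ellipticity, uniqueness or Feller property is assumed. The proof builds on a recent completeness argument for discrete-event models, which obtains a drift function by summing escape probabilities. We also show that the analogous statement for expected reaching time is false.

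## 1 Introduction

Stability proofs for continuous-time stochastic systems usually exhibit a function $V$ and check a differential inequality $LV<0$. Tools that search over polynomials or neural networks work in the same way [11]. All of these methods need $V$ to be twice differentiable. This raises a basic question: if the system has the desired property, is there a smooth $V$ that proves it?

Without randomness, the answer is yes for differential equations [27], differential inclusions [5] and hybrid systems [6]. With randomness, the classical answers are partial. Kushner's converse theorems give functions that need not be differentiable [4]. Khasminskii obtains smooth functions when the noise is non-degenerate, or under exponential stability of moments [3]. Smooth converse theorems are also known when randomness enters only at discrete updates [7, 8, 9]. The survey of Teel, Subbaraman and Sferlazza lists converse Lyapunov theorems for stochastic hybrid systems among the open problems of the field [2].

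Labbadi, Majumdar, Sathiyanarayana and Soudjani [1] recently gave a complete rule for almost-sure reachability in discrete-event models. Their argument needs no continuity of the dynamics. It upgrades pointwise convergence of escape probabilities to uniform convergence, and adds up a sparse sequence of these probabilities to form a drift function. A separate variant function certifies progress. The certificates they obtain are only measurable.

We use this idea to settle the converse problem for stochastic hybrid systems in their martingale formulation. Two obstacles arise. Escape probabilities of degenerate systems can be discontinuous, so we replace them by smooth upper bounds obtained from convex duality. A convergent sum of smooth functions need not be smooth, so we cut off each summand and let the variant absorb the error.

Our contributions are the following.

1. **A common model.** We describe a system by a set of Lévy generators at each state. This covers stochastic differential equations (SDEs) and inclusions, switching diffusions, and systems with spontaneous or forced jumps.
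2. **Complete proof rules.** Smooth certificates are sound and complete for almost-sure reachability, asymptotic stability in probability and non-explosion (Theorems 1–3). To our knowledge, the stability theorem is new even for a single degenerate SDE with smooth coefficients.
3. **Limits of the method.** Smoothness at the attractor cannot be required, and smooth certificates are incomplete for expected reaching time.

## 2 Reasoning about Continuous-Time Stochastic Models

**A Server at Critical Load.** Jobs of unit size arrive at rate $1$. A server drains the backlog $x$ at a speed $s\in[1,2]$, subject to Brownian noise of variance $a\in[0,1]$. An adversary chooses $s$ and $a$ at each moment, knowing the history. The possible generators are
$$L^{s,a}f(x)=-sf'(x)+\tfrac a2f''(x)+f(x+1)-f(x).$$
We ask whether the backlog clears, that is, whether $x$ enters $(-\infty,0)$ almost surely.

**A Certificate.** Take $V(x)=\log(1+x)$ for $x\ge0$. For every choice of the adversary,
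$$L^{s,a}V(x)\le\log\Big(1+\frac1{1+x}\Big)-\frac1{1+x}<0 .$$
Since $V$ tends to infinity, the backlog stays bounded until it clears. Since the inequality is strict, it cannot remain in a bounded range forever. So it clears almost surely.

The construction of [1] does not produce such a function. For $s=1$ and $a=0$, the probability of reaching a level $R$ before clearing is discontinuous at $x=R$, because a backlog just below $R$ moves away from $R$ until the next arrival. Our theorems show that a smooth certificate nevertheless always exists.

## 3 The Model

Smooth means $C^\infty$. A function is *proper* if it tends to $\infty$ as $|x|\to\infty$. We write $B_R$ for the open ball of radius $R$ about the origin, and $\mathcal D$ for the smooth functions on $\mathbb R^d$ that are constant outside a compact set.

### 3.1 Generators and Systems

A *generator* is a Lévy triplet $u=(b,a,\nu)$. Here $b\in\mathbb R^d$, the matrix $a$ is positive semidefinite, and $\nu$ is a measure on $\mathbb R^d\setminus\{0\}$ with $\int(1\wedge|z|^2)\,d\nu<\infty$. It acts by
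$$L^uf(x)=b\cdot\nabla f(x)+\tfrac12\operatorname{tr}\big(a\nabla^2f(x)\big)+\int\big(f(x+z)-f(x)-1_{|z|\le1}\,z\cdot\nabla f(x)\big)\,\nu(dz).$$
This is defined, with values in $(-\infty,\infty]$, whenever $f$ is continuous, bounded below and smooth near $x$.

Generators form a convex cone. We give it the topology of weak convergence of the associated infinitely divisible laws. Put $\|u\|=|b|+|a|+\int(1\wedge|z|^2)\,d\nu$. The classical convergence criterion [21, Theorem 8.7] gives two facts.

- **(G1)** On a compact set of generators, $\|u\|$ is bounded and $\nu(|z|>R)\to0$ uniformly as $R\to\infty$. Also, $\|u_n\|\to0$ implies $u_n\to0$.
- **(G2)** For $f\in\mathcal D$, the map $(x,u)\mapsto L^uf(x)$ is continuous. These maps are affine in $u$ and separate generators. Hence a probability measure on a compact convex set of generators has its barycentre in that set.

**Definition 1.** A *system* $F$ assigns to each $x\in\mathbb R^d$ a convex, possibly empty, set $F(x)$ of generators, such that
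$$F_Q=\{(x,u):x\in Q,\ u\in F(x)\}$$
is compact for every compact $Q$. We write $Lf(x)=\sup_{u\in F(x)}L^uf(x)$, with $\sup\emptyset=-\infty$.

### 3.2 Runs as Semantics

**Definition 2.** A *run* of $F$ consists of three processes on a filtered probability space satisfying the usual conditions: a càdlàg adapted process $X$ in $\mathbb R^d$, a bounded progressive *speed* $\theta_t\ge0$, and progressive generators $u_t$. We require that $u_t\in F(X_t)$ whenever $\theta_t>0$, and that
$$f(X_t)-\int_0^t\theta_sL^{u_s}f(X_s)\,ds$$
is a local martingale for every $f\in\mathcal D$. The *clock* of the run is $A_t=\int_0^t\theta_s\,ds$.

The clock measures the time of the modelled system. Allowing a speed lets one definition cover solutions that stop and solutions that explode.

- A run *halts* if its path is bounded and $A_\infty<\infty$.
- It *explodes* if its path is unbounded and $A_\infty<\infty$.
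- It *moves only in* $Z$ if $\theta_t=0$ whenever $X_t\notin Z$.

We use standard facts about martingale problems [20, Chapter 4], [22, Chapter X]. Stopping a run, restarting it at a stopping time, or conditioning it on an initial event gives a run. The martingale property extends to bounded smooth functions with bounded derivatives. Runs are quasi-left-continuous and are constant on intervals where the clock is constant. Finally, let $q>0$ be continuous and $C_t=\int_0^t\theta_sq(X_s)\,ds$. Then $X$, composed with the right-continuous inverse of $C$, solves the martingale problem for the generators $u/q(X)$ up to time $C_\infty$.

## 4 Reachability, Stability and Non-Explosion

### 4.1 Proof Rule for Almost-Sure Reachability

We say that $F$ *almost surely reaches* an open set $O$ if every run almost surely enters $O$ or halts. Thus a run can avoid $O$ only by stopping. The set $O$ may be unbounded.

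> **Proof Rule 4.1: Almost-Sure Reachability.** To show that $F$ almost surely reaches the open set $O$, find a smooth $V:\mathbb R^d\to[0,\infty)$ and a continuous $\rho:\mathbb R^d\to(0,\infty)$ such that
>
> **V1.** $V$ is proper.
>
> **V2.** $LV\le-\rho$ on $\mathbb R^d\setminus O$.

**Theorem 1.** *Rule 4.1 is sound and complete.*

*Proof Discussion.* Soundness is a supermartingale argument. Completeness has four steps, which Appendix A carries out in full.

First, the probability of leaving $B_R$ before entering $O$ tends to zero, uniformly over all runs from a compact set. This corresponds to the use of Egorov's theorem in [1]. A smooth certificate cannot ignore an exceptional set of states, so we use compactness of the set of runs instead.

Second, every such bound is witnessed by a smooth function. If no witness existed, the Hahn–Banach theorem would supply a measure from which we can build a run that violates the bound.

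Third, a sum of these witnesses with very small weights is smooth, bounded and strictly decreasing in expectation. It serves as the variant.

Fourth, as in [1], a sum of sparse witnesses with unit weights is proper. It serves as the drift. We flatten its $k$-th term on the $k$-th set of a compact exhaustion, so that the sum is locally finite. The strict decrease of the variant pays for the errors. ∎

### 4.2 Proof Rule for Stability

Let $\mathcal A$ be a nonempty compact set. It is *invariant* if every run that starts in $\mathcal A$ almost surely stays there. It is *globally asymptotically stable in probability* if the following hold.

- **(S1)** For each $\varepsilon>0$ there is $\delta>0$ such that every run with $\operatorname{dist}(X_0,\mathcal A)\le\delta$ satisfies $\mathbb P(\sup_t\operatorname{dist}(X_t,\mathcal A)\ge\varepsilon)\le\varepsilon$.
- **(S2)** Every run almost surely halts or satisfies $\operatorname{dist}(X_t,\mathcal A)\to0$.

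Condition (S1) implies invariance, so nothing is lost by assuming it.

> **Proof Rule 4.2: Stability.** To show that an invariant compact set $\mathcal A$ is globally asymptotically stable in probability, find continuous functions $V:\mathbb R^d\to[0,\infty)$ and $\rho:\mathbb R^d\setminus\mathcal A\to(0,\infty)$ such that
>
> **V1.** $V$ is proper, vanishes exactly on $\mathcal A$, and is smooth on $\mathbb R^d\setminus\mathcal A$.
>
> **V2.** $LV\le-\rho$ on $\mathbb R^d\setminus\mathcal A$.

**Theorem 2.** *Rule 4.2 is sound and complete.*

**Example 1.** Smoothness on $\mathcal A$ cannot be required, as is well known [3]. For $dX=\frac14X\,dt+X\,dW$, the function $V=|x|^{1/4}$ satisfies $LV=-V/32$ and certifies the origin. From $x\in(0,1)$ the process hits $1$ with probability $\sqrt x$. Every certificate therefore satisfies $V(x)\ge V(1)\sqrt x$, and is not even Lipschitz at $0$. ∎

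### 4.3 Non-Explosion

Theorem 1 yields the converse of Khasminskii's test.

**Theorem 3.** *Every run of $F$ explodes with probability zero if and only if there is a smooth proper $V\ge0$ with $LV\le V$ on $\mathbb R^d$.*

*Proof.* Sufficiency is shown in Appendix A.2. For necessity, define a system $\tilde F$ on $\mathbb R^d\times\mathbb R$. It is empty at $(x,s)$ for $s\ne0$. At $(x,0)$ it contains, for each $u\in F(x)$, the generator
$$g\mapsto L^u[g(\cdot,s)](x)+g(x,s+1)-g(x,s).$$
If $(X,S)$ is a run of $\tilde F$, then $X$ is a run of $F$ with the same clock.

Take $j\in\mathcal D(\mathbb R)$ with $j(0)=0$ and $j(1)=1$. Then $j(S_t)-A_t$ is a local martingale, so $\mathbb EA_\infty<\infty$. Since $X$ does not explode, it is almost surely bounded. Hence $\tilde F$ almost surely reaches $\{s\neq0\}$.

Theorem 1 gives a certificate $\tilde V\ge0$. The function $V=\tilde V(\cdot,0)$ is smooth and proper, and $LV\le V-\tilde V(\cdot,1)\le V$. ∎

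### 4.4 Expected Reaching Time

The paper [1] also gives a complete rule for expected reaching time. Its smooth analogue would ask for $V\ge0$ with $LV\le-1$ outside the target. That rule is incomplete.

**Proposition 4.** *There is a single-valued system on $\mathbb R^2$ whose expected time to enter $O=\{x<0\}$ from $(x,y)$ is at most $x^++1$, but for which no smooth $V\ge0$ satisfies $LV\le-1$ outside $O$.*

*Proof.* Let $J_1,J_2,\dots$ be disjoint subintervals of $(0,1)$, and let $j_k$ be a smooth probability density supported in $J_k$. Let $i_n:\mathbb R\to[0,1]$ be smooth, with disjoint supports in $(0,2)$ and $i_n(1/n)=1$. Let the sequence $k(n)$ take every value infinitely often, and put $\ell_n=n\max j_{k(n)}$.

The system flows by $\dot x=-1$, $\dot y=0$. It jumps by $(\ell_n,2)$ at rate $i_n(y)j_{k(n)}(x)/\ell_n$. This rate is at most $1/n$, so the generator is continuous in the state. A trajectory jumps at most once. A jump of length $\ell_n$ has probability at most $1/\ell_n$, which gives the bound on the expected time.

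Suppose that $V$ exists. On the lines $y=0$ and $y>2$ there are no jumps, so $\partial_xV\ge1$ and $V\ge x$ for $x\ge0$. Let $M$ be the maximum of $V$ on $[0,1]^2$. On the line $y=1/n$, for $x\in[0,1]$,
$$\partial_xV\ge j_{k(n)}(x)\,(\ell_n-M)/\ell_n .$$
Integrate over $J_k$ and let $n\to\infty$ with $k(n)=k$. Then the increasing function $V(\cdot,0)$ grows by at least $1$ across each $J_k$. This contradicts $V(1,0)<\infty$. ∎

## 5 Case Studies

### 5.1 Degenerate Stochastic Differential Equations

**Corollary 5.** *Consider $dY=b(Y)\,dt+\sigma(Y)\,dW$ on $\mathbb R^d$ with locally Lipschitz coefficients, and let $L$ be its generator.*

1. *Solutions from all initial points are almost surely non-explosive if and only if some smooth proper $V\ge0$ satisfies $LV\le V$.*
2. *Solutions from all initial points almost surely enter an open set $O$ before exploding if and only if some smooth proper $V\ge0$ satisfies $LV<0$ outside $O$.*
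3. *Suppose $b(0)=0$ and $\sigma(0)=0$. The origin is stable in probability and attracts all solutions almost surely if and only if some continuous, proper, positive definite $V$ is smooth and satisfies $LV<0$ away from the origin.*

*Proof.* The "if" parts are classical [3]. For the converses, take $F(x)=\{(b(x),\sigma\sigma^\top(x),0)\}$ and consider any run. Apply a time change, martingale representation [26, Chapter II.7] and pathwise uniqueness. On an extension of the probability space we get $X_t=Y_{A_t}$, where $Y$ is the maximal solution from $X_0$.

If $Y$ does not explode, then $X$ is bounded on $\{A_\infty<\infty\}$. If $Y_s\in O$ at a time $s$ before explosion, then either $A_\infty>s$ and $X$ enters $O$, or $A_\infty\le s$ and the run halts. Conditions (S1) and (S2) pass from $Y$ to $X$ in the same way. Now apply Theorems 1–3. ∎

### 5.2 Discontinuous Coefficients

Let the drift $b$ and covariance $a$ be merely locally bounded, as under a switching controller. Given an open target $O$, put
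$$F(x)=\bigcap_{\delta>0}\overline{\operatorname{conv}}\,\{(b(y),a(y),0):y\notin O,\ |y-x|<\delta\}.$$
This is a system. By continuity of $\nabla V$, $\nabla^2V$ and $\rho$, a pair $(V,\rho)$ satisfies **V2** for $(b,a)$ exactly when it does so for $F$. Hence the original equation has a smooth certificate if and only if $F$ almost surely reaches $O$. In this sense the closure and convexity in Definition 1 are forced by the rule.

### 5.3 Hybrid Systems

A hybrid system flows on a closed set $C$ and is reset on a closed set $J$. Let $F_C$ be a system that is empty outside $C$. It describes drift, diffusion and spontaneous jumps. For $x\in J$, let $\mathcal G(x)$ be a convex set of laws for the state after a reset, with a graph that is compact over compact sets. Represent $G\in\mathcal G(x)$ by the generator that jumps to a sample of $G$ at rate $1$. Let $F(x)$ be the convex hull of $F_C(x)$ and these generators.

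A reset then consumes an exponential amount of clock while the state stands still, so the clock plays the role of hybrid time. Condition **V2** becomes the usual pair of inequalities:
$$\sup_{u\in F_C(x)}L^uV(x)\le-\rho(x)\ \text{ on }C,\qquad \sup_{G\in\mathcal G(x)}\int V\,dG\le V(x)-\rho(x)\ \text{ on }J,$$
both required outside the target. By Theorems 1 and 2, these inequalities are necessary as well as sufficient. The sets $C$ and $J$ may overlap, and modes can be encoded as discrete coordinates.

These statements concern the semantics of Definition 2. We do not prove its equivalence with each of the pathwise solution concepts surveyed in [2].

## 6 Related Work

**Converse Lyapunov theorems.** Smooth converses for deterministic systems go back to Kurzweil [27], with extensions to inclusions [5] and hybrid systems [6]. For diffusions, the results of [3, 4] and the viscosity approach of [28] either restrict the equation or give up differentiability. The stochastic converses of Teel and coauthors cover difference inclusions [7, 8] and hybrid systems with random resets but no diffusion [9]. Kordabad, Majumdar and Soudjani [10] give necessary and sufficient drift and variant conditions for an SDE to reach a bounded open set. Our results produce a single smooth function, allow nondeterminism, jumps and constraints, and cover stability and non-explosion.

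**Complete supermartingale certificates.** Summing escape probabilities originates with Mertens, Samuel-Cahn and Zamir [12]; see also [13, Theorem 9.4.2]. It gives complete rules for probabilistic programs [14] and, without continuity assumptions, for general Markov chains [1]. Abate et al. extend completeness to $\omega$-regular properties of Markov chains [15]. These certificates satisfy one-step inequalities in discrete time and need no derivatives.

**Duality and smoothing.** The duality between smooth supersolutions and occupation measures is due to Fleming and Vermes [16] for controlled diffusions. Prajna and Rantzer used duality to prove the necessity of deterministic barrier certificates [17]. We also use the superposition principle [18, 19], compactness of relaxed controls [23], an interpolation of measures in the style of Moser [25], and Richberg's method of patching by regularized extrema [24]. Our contribution is the construction of one global smooth certificate from these local tools.

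## 7 Conclusion

For stochastic hybrid systems in martingale form, Lyapunov's method with smooth functions proves every true instance of almost-sure reachability, global asymptotic stability in probability and non-explosion. Searching over smooth functions therefore loses nothing, even when the noise is degenerate. For expected reaching time the method is incomplete, and identifying the systems for which it succeeds remains open.

## Appendix A. Soundness and Completeness Proofs

### A.1 Preliminaries

**Lemma 6.** *Let all functions below be continuous, bounded below and smooth near $x$.*

*(a) If $g\le\tilde g$ everywhere and $g(x)=\tilde g(x)$, then $L^ug(x)\le L^u\tilde g(x)$.*

*(b) If $\Phi$ is smooth, concave and nondecreasing in each argument, then*
$$L^u\Phi(g_1,\dots,g_m)(x)\le\sum_i\partial_i\Phi(g_1(x),\dots,g_m(x))\,L^ug_i(x).$$

*Proof.* In (a), the gradients at $x$ agree, and the Hessians and jump integrands are ordered. For (b), apply (a) with $\Phi$ replaced by its tangent plane. ∎

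We fix three auxiliary functions.

- **A truncation.** Let $\varphi:[0,\infty)\to[0,1]$ be smooth, concave and nondecreasing, with $\varphi(s)=2s$ on $[0,\frac14]$ and $\varphi=1$ on $[1,\infty)$.

- **A cutoff.** Let $\chi:\mathbb R^d\to[0,1]$ be smooth, equal to $0$ on $B_{1/2}$ and to $1$ outside $B_1$. Put $\chi_R=\chi(\cdot/R)$. For every compact set $U$ of generators,
$$\varpi_U(R):=\sup_{x\in\mathbb R^d,\,u\in U}|L^u\chi_R(x)|\longrightarrow0\qquad(R\to\infty).\tag{1}$$
Indeed, the local terms and the jumps with $|z|\le1$ contribute $O(1/R)$. The other jumps contribute at most $\int_{|z|>1}\min(1,C|z|/R)\,d\nu$, which tends to zero uniformly by (G1).

- **A regularized minimum.** Let $m_\gamma(s,t)=\mathbb E\min(s+\gamma\xi,t+\gamma\xi')$, where $\xi,\xi'$ are independent with a smooth even density supported in $[-\frac12,\frac12]$. This function is smooth, concave and nondecreasing, with $\partial_1m_\gamma+\partial_2m_\gamma=1$. It lies between $\min(s,t)-\gamma/2$ and $\min(s,t)$. It equals $\min(s,t)$ when $|s-t|\ge\gamma$.

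For a compact set $\mathcal A$, we write $N_r=\{\operatorname{dist}(\cdot,\mathcal A)<r\}$ and $\bar N_r=\{\operatorname{dist}(\cdot,\mathcal A)\le r\}$.

### A.2 Soundness

By conditioning, we may assume that $X_0$ is bounded. Put $\varphi_n(s)=2n\varphi(s/4n)$. Then $\varphi_n(s)\uparrow s$ and $\varphi_n'\uparrow1$.

**Lemma 7.** *Let $(V,\rho)$ satisfy Rule 4.1 and put $Z=\mathbb R^d\setminus O$, or let it satisfy Rule 4.2 and put $Z=\mathbb R^d\setminus N_r$. Let $\tau$ be the exit time from $Z$. Then*
$$V(X_{t\wedge\tau})+\int_0^{t\wedge\tau}\theta_s\rho(X_s)\,ds$$
*is a supermartingale.*

*Proof.* The function $g=\varphi_n(V)$ is constant outside a compact set. By Lemma 6(b), $Lg\le-\varphi_n'(V)\rho$ on $Z$.

In the first case $g\in\mathcal D$. In the second, $g$ is a uniform limit of functions in $\mathcal D$ that agree with it outside $N_{r/2}$. On $Z$, the changes affect $L^u$ only through jumps of size at least $r/2$. So the generators converge uniformly on $F_Q$ for each compact $Q\subseteq Z$.

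In both cases, therefore, $g(X_{t\wedge\tau})+\int_0^{t\wedge\tau}\theta\,\varphi_n'(V(X))\rho(X)\,ds$ is a nonnegative local supermartingale, and hence a supermartingale. Let $n\to\infty$ and use monotone convergence. ∎

*Rule 4.1.* A nonnegative supermartingale is almost surely bounded. So on the event that $X$ never enters $O$, the path is bounded and $\int_0^\infty\theta\rho(X)\,ds<\infty$. Since $\rho$ is bounded away from zero on bounded sets, the run halts.

*Rule 4.2.* Let $\tau_j$ be the entrance time of $N_{1/j}$, and put $\tau=\sup_j\tau_j$. On $\{\tau<\infty\}$, quasi-left-continuity gives $X_\tau\in\mathcal A$, and invariance gives $X_t\in\mathcal A$ for all $t\geq\tau$. Hence $V(X_{t\wedge\tau_j})\to V(X_t)$. By Lemma 7 and Fatou's lemma,
$$V(X_t)+\int_0^{t\wedge\tau}\theta_s\rho(X_s)\,ds$$
is a supermartingale.

The maximal inequality gives (S1). Moreover, $V(X_t)$ converges almost surely and the integral stays bounded. If the limit of $V(X_t)$ is zero, then $\operatorname{dist}(X_t,\mathcal A)\to0$. Otherwise $X$ eventually stays in a compact set disjoint from $\mathcal A$. There $\rho$ is bounded away from zero, so the run halts. This proves (S2).

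*Theorem 3.* If $LV\le V$, then $L\varphi_n(V)\le\varphi_n'(V)V\le\varphi_n(V)$. So $e^{-A_t}\varphi_n(V(X_t))$ is a supermartingale, and in the limit so is $e^{-A_t}V(X_t)$. Hence $X$ is almost surely bounded on $\{A_\infty<\infty\}$.

### A.3 Completeness

We use the following superposition principle.

**Theorem 8** ([18, Section 4]; see [19] for $\nu=0$). *Let $U$ be a compact set of generators and let $v:[0,\infty)\times\mathbb R^d\to U$ be Borel. Let $(\pi_t)$ be a Borel family of probability measures with*
$$\pi_t(f)=\pi_0(f)+\int_0^t\pi_s\big(L^{v(s,\cdot)}f\big)\,ds\qquad(t\ge0,\ f\in C_c^\infty).$$
*Then there is a càdlàg process $X$ with marginals $\pi_t$ such that $f(X_t)-\int_0^tL^{v(s,X_s)}f(X_s)\,ds$ is a martingale for every $f\in C_c^\infty$.*

The hypotheses of [18] hold because $C_c^\infty$ is a dense subalgebra of $C_0(\mathbb R^d)$, each $L^u$ satisfies the positive maximum principle, and $(x,u)\mapsto L^uf(x)$ lies in $C_0(\mathbb R^d\times U)$. The càdlàg version in $\mathbb R^d$ is provided by [20, Theorems 4.3.6 and 4.3.8] and (1).

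#### Smooth witnesses for escape probabilities

A compact set $Q$ is a *trap* if some run almost surely stays in $Q$ and has $A_\infty=\infty$. For closed sets $S,Q,T$, let $p(S,Q,T)$ be the supremum of the probability of visiting $T$, over all runs that start in $S$ and move only in $Q$.

**Lemma 9.** *Let $S$ and $Q$ be compact and $T$ closed. Suppose that $Q$ is not a trap and that $p(S,Q,T)<\varepsilon$. Then there is $f\in\mathcal D$ with*
$$f>0\text{ on }\mathbb R^d,\qquad f>1\text{ on }T,\qquad f<\varepsilon\text{ on }S,\qquad Lf<0\text{ on }Q .$$

*Proof.* Let $E$ be the one-point compactification of $\mathbb R^d$, and let $\hat T$ be the closure of $T$ in $E$. By (G2), the affine map
$$f\longmapsto(-L^uf(x),\ f,\ f-1,\ \varepsilon-f)$$
sends $\mathcal D$ into the continuous functions on the compact disjoint union $F_Q\sqcup E\sqcup\hat T\sqcup S$. It suffices to show that the image contains a strictly positive function.

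Suppose it does not. The strictly positive functions form an open convex cone. By the Hahn–Banach and Riesz theorems, there are finite nonnegative measures $\mu,\beta_0,\beta_1,\alpha$ on the four pieces, not all zero, such that
$$-\int L^uf(x)\,d\mu+\beta_0(f)+\beta_1(f-1)+\alpha(\varepsilon-f)\le0\qquad(f\in\mathcal D).$$
The part that is linear in $f$ must vanish. With $\beta=\beta_0+\beta_1$, we obtain
$$\int L^uf(x)\,d\mu=\beta(f)-\alpha(f),\qquad\beta_1(1)\ge\varepsilon\,\alpha(1).\tag{2}$$
Taking $f=1$ gives $\beta(1)=\alpha(1)$. Taking $f=\chi_R$ and using (1) gives $\beta(\{\infty\})=0$.

Let $\bar\mu$ be the $x$-marginal of $\mu$. Disintegrate $\mu$ over $\bar\mu$, and let $\bar u(x)$ be the barycentre of the conditional law of $u$. Then $\bar u(x)\in F(x)$ on a Borel set $Q'\subseteq Q$ of full $\bar\mu$-measure. Put $\bar u=0$ elsewhere. The left side of the identity in (2) equals $\bar\mu(L^{\bar u}f)$.

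*Case $\alpha=0$.* Then $\beta=0$, so $\mu\ne0$, and we normalize it to have mass one. Apply Theorem 8 with $\pi_t=\bar\mu$ and $v=\bar u$. This gives a run with speed $1_{Q'}(X_t)$. Almost surely, $X_t\in Q'$ for almost every $t$. So $A_\infty=\infty$, and $X$ stays in $Q$ by right-continuity. Thus $Q$ is a trap, a contradiction.

*Case $\alpha\ne0$.* Normalize so that $\alpha(1)=1$. Then $\beta(T)\ge\varepsilon$. For $\kappa>0$ and $0\le t\le1$, put
$$c=1+\kappa\bar\mu(1),\qquad\pi_t=\frac{(1-t)\alpha+t\beta+\kappa\bar\mu}{c},\qquad\vartheta_t=\frac{d\bar\mu}{d(c\pi_t)} .$$
Taking densities with respect to $\alpha+\beta+\bar\mu$, we can choose $\vartheta$ jointly Borel, bounded by $1/\kappa$, and zero outside $Q'$. For $t>1$, put $\pi_t=\pi_1$ and $\vartheta_t=0$.

By (2), the family $\pi_t$ solves the equation of Theorem 8 with $v=\vartheta\bar u$. We obtain a run with speed $\vartheta_t(X_t)$ that moves only in $Q$. It satisfies
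$$\mathbb P(X_0\in S,\ X_1\in T)\ \ge\ \pi_1(T)-\pi_0(S^c)\ \ge\ \frac{\varepsilon-\kappa\bar\mu(1)}{c}.$$
Condition on $\{X_0\in S\}$ and let $\kappa\to0$. This gives $p(S,Q,T)\ge\varepsilon$, a contradiction. ∎

#### Uniform convergence of escape probabilities

**Lemma 10.** *Suppose that $F$ almost surely reaches the open set $O$, and put $Z=\mathbb R^d\setminus O$. For every compact $S$,*
$$p(S,Z,\{|x|\ge R\})\longrightarrow0\qquad(R\to\infty).$$

*Proof.* Choose a continuous $w\ge1$ with $w(x)\ge(1+|x|)\|u\|$ for all $u\in F(x)$. By Definition 1 and (G1), the set
$$U=\{0\}\cup\{u/w(x):x\in\mathbb R^d,\ u\in F(x)\}$$
is compact. The set
$$K=\{(x,1,u/w(x)):x\in Z,\ u\in F(x)\}\ \cup\ \{(x,0,0):x\in\mathbb R^d\}$$
is closed in $\mathbb R^d\times\{0,1\}\times U$.

Suppose that the lemma fails. Then there are $\varepsilon>0$ and runs $X^n$ from $S$, moving only in $Z$ and stopped by deterministic times $t_n$, with $\mathbb P(|X^n_{t_n}|\ge n)\ge\varepsilon$.

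*Normalization.* Change time by $C_t=\int_0^t\theta_sw(X^n_s)\,ds$, and put $\tau_n=C_{t_n}$. The resulting process $Y^n$ starts in $S$ and equals $X^n_{t_n}$ from time $\tau_n$ on. It solves the martingale problem for generators $v^n_s\in U$. With $\iota^n_s=1_{s<\tau_n}$, we have $(Y^n_s,\iota^n_s,v^n_s)\in K$ for almost every $s$.

Apply the martingale property to $\chi_R$, with $S\subseteq B_{R/2}$. It gives
$$\mathbb P\Big(\sup_{s\le t}|Y^n_s|\ge R\Big)\le t\,\varpi_U(R).\tag{3}$$
Taking $R=n$ and using (1), we get $\liminf_n\mathbb P(\tau_n\ge t)\ge\varepsilon$ for every $t$.

*Passing to the limit.* By (3) and the boundedness of $L^vf$ over $v\in U$, the laws of $Y^n$ are tight in the Skorokhod topology [20, Theorems 3.9.1 and 3.9.4]. The random measures $\Lambda^n=ds\,\delta_{(\iota^n_s,v^n_s)}$ lie in the vaguely compact space of measures on $[0,\infty)\times\{0,1\}\times U$ with Lebesgue first marginal. So, along a subsequence, $(Y^n,\Lambda^n)$ converges in law to some $(Y,\Lambda)$.

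For bounded continuous $G$, the functional
$$(Y,\Lambda)\mapsto\int_{s\le t}G(Y_s,\iota,v)\,\Lambda(ds,d\iota,dv)$$
is continuous. We use three choices of $G$.

- With $G(x,\iota,v)=L^vf(x)$, we see that $f(Y_t)-\int_{s\le t}L^vf(Y_s)\,d\Lambda$ is a martingale in the filtration generated by $(Y,\Lambda)$.
- With $G=1\wedge\operatorname{dist}(\cdot,K)$, we see that $(Y_s,\iota,v)\in K$ holds $\Lambda$-almost everywhere.
- With $G=\iota$, the portmanteau theorem gives $\mathbb P(\int_{s\le t}\iota\,d\Lambda=t)\ge\varepsilon$ for every $t$. These events decrease in $t$, so their intersection $\Omega_0$ has probability at least $\varepsilon$.

Write $\Lambda=ds\,\Lambda_s$ with $\Lambda_s$ progressive. Put $\theta_s=\Lambda_s(\iota=1)/w(Y_s)$. Let $u_s$ be $w(Y_s)$ times the barycentre of $v$ under $\Lambda_s(\cdot\mid\iota=1)$. By convexity, $u_s\in F(Y_s)$ for almost every $s$ with $\theta_s>0$. After a change on a null set of times, $(Y,\theta,u)$ is a run.

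On $\Omega_0$ we have $Y_s\in Z$ for almost every $s$, hence for every $s$, since $Z$ is closed. Also $A_\infty=\int_0^\infty ds/w(Y_s)$, which is infinite if the path is bounded. So on $\Omega_0$ the run neither enters $O$ nor halts, a contradiction. ∎

#### Blocks

We now treat the two rules together, in two settings.

- **(R)** $F$ almost surely reaches $O$. Put $D=\mathbb R^d$ and $Z=\mathbb R^d\setminus O$.
- **(S)** $\mathcal A$ is globally asymptotically stable in probability. Put $D=Z=\mathbb R^d\setminus\mathcal A$.

In both settings, no compact subset of $Z$ is a trap.

We write $Lg\prec0$ on a set if $Lg$ is bounded above by a negative constant on each of its compact subsets. For $g\in\mathcal D$ this is the same as $Lg<0$, by (G2) and compactness of $F_Q$.

For $R>0$ and $0<\varepsilon\le\frac12$, an *$(R,\varepsilon)$-block* is a continuous function $h:\mathbb R^d\to[0,1]$ such that:

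1. $h$ is smooth and positive on $D$, is zero outside $D$, and equals $1$ outside a compact set;
2. $h\le\varepsilon$ on $\bar B_R$;
3. $Lh\le0$ on $Z$, and $Lh\prec0$ on $Z\cap\bar B_R$.

**Lemma 11.** *In setting (R), blocks exist for all $R$ and $\varepsilon$.*

*Proof.* By Lemma 10, choose $R'>R$ with $p(\bar B_R,\,Z\cap\bar B_{R'},\,\{|x|\ge R'\})<\varepsilon/2$. Let $f$ be given by Lemma 9 for these three sets and the bound $\varepsilon/2$. Put $h=\varphi(f)\in\mathcal D$.

Conditions 1 and 2 are immediate. On $Z\cap\bar B_{R'}$, Lemma 6(b) gives $Lh\le\varphi'(f)Lf\le0$. This is strict on $Z\cap\bar B_R$, where $\varphi'(f)=2$. Outside $B_{R'}$, the function $h$ attains its global maximum, so $Lh\le0$ by Lemma 6(a). ∎

**Lemma 12.** *In setting (S), blocks exist for all $R$ and $\varepsilon$.*

*Proof.* Put $c_k=4^{-k}\varepsilon/2$ and $r_0=1$. By (S1), choose successively $0<r_k<r_{k-1}/2$ such that
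$$p(\bar N_{r_k},\,\mathbb R^d,\,\mathbb R^d\setminus N_{r_{k-1}})<c_k/2 .$$
For $k\ge1$, apply Lemma 9 with
$$S=\bar N_{r_k},\qquad Q=\bar N_{r_{k-1}}\setminus N_{r_{k+1}},\qquad T=\mathbb R^d\setminus N_{r_{k-1}},$$
and the bound $c_k/2$. Multiply the resulting function by $2$ and add $c_k$. This gives $g_k\in\mathcal D$ such that

- $g_k>c_k$ everywhere, and $g_k<2c_k$ on $\bar N_{r_k}$;
- $g_k>2$ outside $N_{r_{k-1}}$;
- $Lg_k<0$ on $\bar N_{r_{k-1}}\setminus N_{r_{k+1}}$.

By (S2), $F$ almost surely reaches $N_{r_1}$. Let $h_0\in\mathcal D$ be an $(R,\varepsilon/2)$-block for that target, from Lemma 11. Define
$$f_0=c_0+(1-c_0)h_0,\qquad f_k=m_{c_k/2}(f_{k-1},g_k).$$
These functions lie in $\mathcal D$ and decrease in $k$. We claim that for every $k\ge0$:

(i) $\frac34c_k\le f_k\le1$;

(ii) $Lf_k\le0$ outside $N_{r_{k+1}}$, and $Lf_k<0$ on $\bar B_R\setminus N_{r_{k+1}}$.

Both hold for $k=0$. Suppose they hold for $k-1$. Then $f_{k-1}\ge3c_k$, so $f_k\ge c_k-c_k/4$, which gives (i).

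On $\bar N_{r_k}$ we have $f_{k-1}>g_k+c_k/2$. So there $f_k=g_k$, and the derivative of $m_{c_k/2}$ in its first argument vanishes. Outside $N_{r_{k-1}}$ we have $g_k>f_{k-1}+c_k/2$. So there $f_k=f_{k-1}$, and the derivative in the second argument vanishes.

Take $x\notin N_{r_{k+1}}$. By Lemma 6(b), $L^uf_k(x)$ is at most a convex combination of $L^uf_{k-1}(x)$ and $L^ug_k(x)$. The first has positive weight only if $x\notin\bar N_{r_k}$, where the induction hypothesis applies. The second has positive weight only if $x\in N_{r_{k-1}}$, where $Lg_k<0$. This gives (ii).

Let $h=\lim_kf_k$. Then $h=f_k$ outside $N_{r_k}$, so $h$ is smooth and positive on $D$ and equals $1$ outside a compact set. For $k\ge1$ we have $0\le h<2c_k$ on $\bar N_{r_k}$, so $h$ is continuous and vanishes on $\mathcal A$. Also $h\le f_0\le\varepsilon$ on $\bar B_R$.

Finally, $h\le f_k$ everywhere, so Lemma 6(a) gives $Lh\le Lf_k$ outside $\bar N_{r_k}$. Every compact subset of $D$ avoids some $\bar N_{r_k}$. Condition 3 now follows from (ii). ∎

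The rest of the proof applies to both settings. Fix nonempty compact sets $Q_k\subseteq D$ with $Q_k\subseteq\operatorname{int}Q_{k+1}$ and $\bigcup_kQ_k=D$.

#### Construction of the variant

For $k\ge1$, let $h_k$ be a $(k,\frac12)$-block. Choose $0<\varepsilon_k\le2^{-k}$ with $\varepsilon_k\|h_k\|_{C^k(Q_k)}\le2^{-k}$, and put
$$W=\sum_{k\ge1}\varepsilon_kh_k .$$
The series converges uniformly on $\mathbb R^d$, and in $C^\infty$ on compact subsets of $D$. So $W$ is bounded and continuous, smooth and positive on $D$, and zero outside $D$. Moreover, $L^u$ may be applied termwise at points of $D$.

Every term satisfies $Lh_k\le0$ on $Z$, and each compact subset of $Z$ lies in some $\bar B_k$. Hence $LW\prec0$ on $Z$. Since $Z$ is closed in $D$, a partition of unity gives a continuous $\rho:D\to(0,\infty)$ with
$$LW\le-2\rho\quad\text{on }Z.\tag{4}$$

#### Construction of the drift

**Lemma 13.** *For each $k\ge1$ there is a continuous $V_k:\mathbb R^d\to[0,1]$, smooth on $D$, such that:*

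*(a) $V_k=0$ on $Q_k$ and outside $D$;*

*(b) $V_k\le2^{-k}$ on $\bar B_k$, and $V_k=1$ outside a compact set;*

*(c) $LV_k\le2^{-k}\rho$ on $Z$.*

*Proof.* Take $\eta\in\mathcal D$ with values in $[0,1]$, equal to $0$ on $Q_k$ and to $1$ outside $Q_{k+1}$. Put $\psi=\delta\eta+2\chi_R$. By (1), we can choose $\delta\in(0,2^{-k}]$ small and $R$ large so that $Q_{k+1}\cup\bar B_k\subseteq B_{R/2}$ and
$$|L^u\psi(x)|\le2^{-k}\min_{Q_{k+1}}\rho\qquad\text{for all }(x,u)\in F_{Q_{k+1}}.\tag{5}$$
Now take an $(R,\delta/2)$-block $h$. Put $\gamma=\min_{Q_{k+1}}h\in(0,\delta/2]$, and define
$$V_k=m_\gamma(h,\psi).$$

Outside $Q_{k+1}$ we have $\psi\ge h+\gamma$. Indeed, on $\bar B_R$ we have $\psi\ge\delta\ge h+\gamma$, and outside $B_R$ we have $\psi\ge2$. So $V_k=h$ outside $Q_{k+1}$.

On $Q_{k+1}$ we have $h\ge\gamma$, so $V_k\ge m_\gamma(\gamma,0)=0$. On $Q_k$ we also have $\psi=0$, so $V_k=0$ there. Since $V_k\le h$ everywhere, (a) and (b) follow.

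For (c), let $x\in Z$ and $u\in F(x)$. If $x\notin Q_{k+1}$, then $L^uV_k(x)\le L^uh(x)\le0$ by Lemma 6(a). If $x\in Q_{k+1}$, then Lemma 6(b) bounds $L^uV_k(x)$ by a convex combination of $L^uh(x)\le0$ and $L^u\psi(x)$. Now apply (5). ∎

Define
$$V=W+\sum_{k\ge1}V_k .$$
By (a), the sum is locally finite on $D$, so $V$ is smooth there. By (b), it converges uniformly on bounded sets, so $V$ is continuous on $\mathbb R^d$. It is positive on $D$ and zero outside $D$. For each $n$ we have $V\ge n$ outside a compact set, so $V$ is proper.

Let $x\in Z$ and $u\in F(x)$. Only finitely many $V_k$ are nonzero near $x$. The others contribute only nonnegative jump integrals, to which monotone convergence applies. By (4) and (c),
$$L^uV(x)=L^uW(x)+\sum_{k\ge1}L^uV_k(x)\ \le\ -2\rho(x)+\sum_{k\ge1}2^{-k}\rho(x)\ =\ -\rho(x).$$
Thus $(V,\rho)$ satisfies Rule 4.1 in setting (R) and Rule 4.2 in setting (S). This completes the proofs of Theorems 1 and 2. ∎
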